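# Almost Complex Structures with Surjective Nijenhuis Tensor and Symmetry Algebra of Maximal Dimension

Claude

*Autonomous unpublished manuscript*

> *We find the largest possible symmetry algebra of an almost complex structure with surjective Nijenhuis tensor on a connected manifold of real dimension $2n\ge 8$. Its dimension is $n^2-2n+7$. Up to local equivalence, this value is attained by exactly one structure if $n$ is even and by exactly three if $n$ is odd. The answer was previously known for $n=3$, where the maximum is $14=\dim G_2$. We also find, for every $n$, the largest dimension of a Lie group acting properly on a non-integrable almost complex manifold.*

## 0. Introduction

Let $M$ be a connected smooth manifold of real dimension $2n$ with an almost complex structure $J$. A *symmetry* of $J$ is a smooth vector field $X$ with $L_XJ=0$. We write $\mathfrak g(M,J)$ for the Lie algebra of symmetries and $d(M,J)$ for its dimension. The obstruction to the integrability of $J$ is the Nijenhuis tensor
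$$N(X,Y)=[JX,JY]-[X,Y]-J[JX,Y]-J[X,JY].$$
We call $N$ *surjective at $p$* if its values span $T_pM$. For $n\ge3$ this is the generic situation, and structures with everywhere surjective $N$ are known as *maximally non-integrable*. For $n\ge5$ every almost complex manifold carries such a structure [CPS].

Integrable structures have infinite-dimensional algebras of local symmetries, whereas sufficiently non-integrable ones do not (see [Kr]). For $n=3$ the pointwise invariants of $N$ were studied by Bryant [Br]. Kruglikov [Kr] showed that in this dimension the surjectivity of $N$ implies $d(M,J)\le14$, with equality only for the $G_2$-invariant structure on $S^6$ and its split analogue. Kruglikov and Winther [KW] proved that the next value is $10$ and that three spaces realize it. To our knowledge, the maximal value has not been determined for any $n\ge4$.

More is known for proper actions, that is, in the presence of an invariant metric. A group acting properly and effectively by automorphisms has dimension at most $n^2+2n$. The equality case was treated by Kaup [Ka] for complex manifolds and by Tanno [Ta] for almost Hermitian ones. For integrable $J$, Isaev and Kruzhilin [IK] classified the actions of dimension $n^2+1$. They first determine the large linear isotropy groups, then recover the brackets from central elements of the isotropy and the Jacobi identity, and finally discard the non-integrable solutions.

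Here we apply their scheme at the opposite extreme, with no properness assumption. We prove that if $n\ge4$ and $N$ is surjective at one point, then
$$d(M,J)\le n^2-2n+7,$$
and we list all structures for which equality holds (Theorem 4.1). This is our main result.

The new difficulty is that the isotropy algebra need not be reductive, and in the extremal case it is not. In Section 1 we reduce the estimate to linear algebra and divide the surjective tensors into two types. These are treated in Sections 2 and 3. In Section 4 we give the examples and prove that there are no others. In Section 5 we return to proper actions and obtain the sharp bound under the sole assumption $N\not\equiv0$ (Theorem 5.1).

Two further ingredients come from earlier work. Estimating symmetries through the annihilator of an obstruction tensor is a standard approach to gap problems (see e.g. [KT]). Our examples use the Eells–Salamon reversal of a complex structure along twistor fibres [ES], applied to a degenerate skew form. For $n=3$ the same construction gives structures invariant under the three real forms of $\mathfrak{sp}_4(\mathbb C)$ (cf. [KW]).

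## 1. Linear Isotropy Algebras

We begin with a finite type statement of the kind used in [Kr].

**Proposition 1.1.** *If $N$ is surjective at $p$, then every symmetry is determined by its $1$-jet at $p$.*

**Proof:** Suppose first that $S$ is a symmetric bilinear map on $T_pM$, with values in $T_pM$, such that every $S_u:=S(u,\cdot)$ annihilates the tensors $J$ and $N$. Then $S$ is complex bilinear, so both $S_u$ and $JS_u=S_{Ju}$ annihilate $N$. Since $N$ is antilinear in each argument, this gives $S_u\circ N=0$. Hence $S=0$. The same holds at all points near $p$.

Now fix a torsion-free connection. The equations $L_XJ=0$, $L_XN=0$ express the action of $\nabla X$ on $J$ and $N$ linearly in terms of $X$. Differentiating them and using the previous paragraph, we see that near $p$ the tensor $\nabla^2X$ is a linear function of $(X,\nabla X)$ with smooth coefficients. So a symmetry with zero $1$-jet at $p$ vanishes near $p$.

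Finally, let $P$ be the operator $X\mapsto L_XJ$. With respect to a Hermitian metric, $P^*P$ has scalar principal symbol $2|\xi|^2$. By the unique continuation theorem for second order elliptic systems with scalar principal symbol [Ar], a solution vanishing on an open set vanishes on $M$. □

Set $V:=T^{1,0}_pM$, $V':=T^{0,1}_pM$ and $xy:=\frac14N(x,y)$. Then $\mathcal A:=V\oplus V'$ is a complex anticommutative algebra with
$$VV=V',\qquad V'V'=V,\qquad VV'=0,$$
and conjugation is an antilinear involutive automorphism interchanging $V$ and $V'$. We call any non-zero algebra with these properties an *$N$-algebra of rank* $n=\dim V$. Necessarily $n\ge3$.

Let $\mathfrak h$ be the Lie algebra of derivations of $\mathcal A$ that preserve $V$ and $V'$. By Proposition 1.1 the complexified isotropy algebra at $p$ embeds in $\mathfrak h$, so
$$d(M,J)\le 2n+\dim\mathfrak h. \tag{1.1}$$

We will use the following facts throughout.

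**(a)** The algebra $\mathfrak h$ is algebraic and acts faithfully on each of $V$, $V'$.

**(b)** No element of $\mathfrak h$ acts as the identity on $V$ (or on $V'$). Indeed, it would act as $2$ on $V'$ and then as $4$ on $V$.

**(c)** By conjugation, the linear algebras $\mathfrak h|_V$ and $\mathfrak h|_{V'}$ are antilinearly equivalent.

For $0\ne v\in V$ put
$$\Lambda_v:=\{\lambda\in V^*:\lambda\otimes v\in\mathfrak h|_V\},$$
and let $\Phi_v\subset V^*$ be the annihilator of $\{x\in V:vx=0\}$. A derivation $\lambda\otimes v$ acts on $V'$ by the operator
$$B_\lambda(xy)=\lambda(x)\,vy-\lambda(y)\,vx. \tag{1.2}$$

**(d)** If $\Phi_v\subset\mathbb C\varphi$ with $\varphi\ne0$, then $\varphi\notin\Lambda_v$. If $n\ge4$, then $\Lambda_v\ne V^*$ for every $v$.

The first claim of (d) follows from (1.2) and (a). For the second, (1.2) shows that the $2$-forms in $\Lambda_v\wedge\Phi_v$ factor through the product $\Lambda^2V\to V'$, so they span at most $n$ dimensions. But $\dim(V^*\wedge\Phi_v)\ge2n-3>n$ if $\dim\Phi_v\ge2$.

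We say that $\mathcal A$ is *of type II* if $(vV)V'\subset\mathbb Cv$ for some non-zero $v\in V$, and *of type I* otherwise. The two types are considered separately.

## 2. Tensors of Type I

In this section we show that tensors of type I are never extremal.

**THEOREM 2.1.** *If $\mathcal A$ is of type I and has rank $n\ge4$, then $\dim\mathfrak h\le n^2-4n+6$.*

We need two lemmas. The first limits the derivations of rank one.

**Lemma 2.2.** *If $\mathcal A$ is of type I, then $\dim\Lambda_v\le2$ for all $v\ne0$. If $\dim\Lambda_v=2$, then $\Lambda_v\cap\Phi_v\ne0$ and $\dim\Phi_v\ge2$.*

**Proof:** Since $\mathcal A$ is of type I, there is $\xi\in V^*$ with $\xi(v)=0$ for which the tensor
$$T(y;x_1,x_2):=\xi\big((vy)(x_1x_2)\big)$$
is non-zero. Write $T=\sum_{a=1}^{\tau}\varphi_a\otimes\beta_a$ with linearly independent $\varphi_a\in\Phi_v$ and linearly independent $\beta_a\in\Lambda^2V^*$. Let $\Phi$ and $\mathcal B$ be their respective spans.

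For $\lambda\in\Lambda_v$ and $x',y'\in V'$ the derivation property gives $\xi((B_\lambda x')y')=\xi((B_\lambda y')x')$. By (1.2), this says that
$$\textstyle\sum_a(\lambda\wedge\varphi_a)\otimes\beta_a\in\Lambda^2V^*\otimes\Lambda^2V^*\quad\text{is symmetric.} \tag{2.1}$$
Hence $\lambda\wedge\Phi\subset\mathcal B$. If $\Lambda\subset\Lambda_v$ has dimension $d$ and $j:=\dim(\Lambda\cap\Phi)$, we obtain
$$d\tau-j(j+1)/2=\dim(\Lambda\wedge\Phi)\le\tau.$$

For $d=2$ this forces $j\ge1$, and then $\dim\Phi_v\ge2$ by (d).

For $d=3$ it forces $j=\tau=3$, so $\Lambda=\Phi$ and $\mathcal B=\Lambda^2\Phi$. Identifying $\Lambda^2\Phi$ with $\Phi^*$, regard $T$ as a $3\times3$ matrix. Then (2.1) reads $KT+T^tK=0$ for all skew-symmetric matrices $K$. Since $\mathfrak{gl}_3$ acts faithfully on $\Lambda^2\mathbb C^3$, we get $T=0$, a contradiction. □

**Lemma 2.3.** *An irreducible semisimple subalgebra of $\mathfrak{sl}_m$ other than $\mathfrak{sl}_m$ and $\mathfrak{sp}_m$ has dimension at most $m(m-1)/2$.*

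**Proof:** We argue as in [IK, Proposition 1.1]. A non-simple subalgebra lies in $\mathfrak{sl}_a\oplus\mathfrak{sl}_b$ with $m=ab$ and $a,b\ge2$, and $a^2+b^2-2\le m(m-1)/2$.

For simple subalgebras we use the dimensions of the smallest representations [OV]. For $\mathfrak{so}_k$ with $k\ge7$ we have $m\ge k$. For a non-standard representation of $\mathfrak{sp}_k$ we have $m\ge k+1$. For a representation of $\mathfrak{sl}_k$ other than the standard one and its dual, $m\ge3,\ 6,\ k(k-1)/2$ when $k=2$, $k=3$, $k\ge4$, respectively. The exceptional algebras, of dimensions $14,52,78,133,248$, require $m\ge7,26,27,56,248$. The estimate holds in each case. □

**Proof of Theorem 2.1:**

**Case 1.** *Suppose that $n=4$.* The kernel $P$ of $\Lambda^2V\to V'$ is $2$-dimensional. The Pfaffian restricts to a quadratic form on $V'^*=P^\perp\subset\Lambda^2V^*$, which $\mathfrak h$ preserves up to scale. Its corank equals that of the Pfaffian on $P$.

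If the corank is $0$, then $\mathfrak h\subset\mathfrak{co}_4$, and $\dim\mathfrak h\le6$ by (b).

If the corank is $1$, then $P$ contains a unique decomposable line. So $\mathfrak h$ preserves a plane in $V$, and by (c) also one in $V'$. The conformal algebra of a form of rank $3$ on $\mathbb C^4$ has dimension $8$ and preserves no plane. Hence $\dim(\mathfrak h+\mathbb C\,\mathrm{id})\le7$.

If the corank is $2$, then $P=v\wedge H$ for a hyperplane $H$ containing $v$. The subspaces $\mathbb Cv$ and $H$ are invariant, and so is the line $\bar vV'\subset V$. This line differs from $\mathbb Cv$, since otherwise $(vV)V'=\mathbb Cv$. So the image of $\mathfrak h$ in $\mathfrak{gl}(V/\mathbb Cv)$ preserves a line and a plane, and has dimension at most $6$. The kernel has dimension at most $1$ by Lemma 2.2, because $\dim\Phi_v=1$.

If $\dim\mathfrak h=7$, the image is a Borel subalgebra. Then some element of $\mathfrak h$ has eigenvalue $1$ on $V/\mathbb Cv$ and some eigenvalue $a$ on $v$. Its eigenvalues on $V'$ are $a+1,2,2,2$, so its eigenvalues on $V=V'V'$ lie in $\{a+3,4\}$. This set cannot contain both $1$ and $a$. Thus $\dim\mathfrak h\le6$.

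**Case 2.** *Suppose that $n\ge5$.* Write $\mathfrak h=\mathfrak l\ltimes\mathfrak n$, where $\mathfrak l$ is reductive and $\mathfrak n$ is the Lie algebra of the unipotent radical. Decompose $V=V_1\oplus\dots\oplus V_k$ into irreducible $\mathfrak l$-modules, called blocks, ordered so that $\mathfrak nV_i\subset V_1\oplus\dots\oplus V_{i-1}$. Put $n_i:=\dim V_i$.

Call a simple ideal $\mathfrak s\subset\mathfrak l$ *solitary* if it acts non-trivially on only one block $W$ and equals $\mathfrak{sl}(W)$ or $\mathfrak{sp}(W)$.

**Case 2.1.** *Suppose that there is no solitary ideal.* Call a block of dimension at least $2$ large if $[\mathfrak l,\mathfrak l]$ acts on it as the full $\mathfrak{sl}$ or $\mathfrak{sp}$. Every simple ideal acts non-trivially either on a block that is not large or on at least two large blocks. By Lemma 2.3,
$$\dim[\mathfrak l,\mathfrak l]\le\textstyle\sum_i(n_i^2-1)/2.$$
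By (b), the centre of $\mathfrak l$ has dimension at most $k-1$. Let $\delta$ be the codimension of $\mathfrak n$ in the algebra of strictly block triangular matrices. Lemma 2.2, applied to $v\in V_1$, gives $\delta\ge n-n_1-2\ge k-3$. Therefore
$$\dim\mathfrak h\le(n^2+k)/2-1-\delta\le(n^2+1)/2,$$
which is less than $n^2-4n+7$ for $n\ge6$.

For $n=5$ we must show $\dim\mathfrak h\le11$. We go through the unordered block sizes.

- For $(5)$, $(4,1)$, $(3,2)$ we have $\dim[\mathfrak l,\mathfrak l]\le10,6,3$, so $\dim\mathfrak h\le10,11,10$, respectively.
- For $(2,1,1,1)$ there would be a solitary ideal.
- For $(3,1,1)$ we have $[\mathfrak l,\mathfrak l]=\mathfrak{so}_3$. The module $\Lambda^2V$ has summands of dimensions $3,3,3,1$, so it has no $5$-dimensional quotient.
- For $(1,1,1,1,1)$ we have $\dim\mathfrak h\le14-\delta\le12$. Equality requires $\mathfrak l+\mathbb C\,\mathrm{id}$ to be the full diagonal algebra, so that $\mathfrak n$ is spanned by matrix units. Lemma 2.2, applied to the first two rows, then gives $\delta\ge3$.
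- For $(2,2,1)$ we have $[\mathfrak l,\mathfrak l]=\mathfrak{sl}_2$ and $\dim\mathfrak h\le13-\delta\le12$. If $\delta=1$, then $n_1=2$, and the $\mathfrak{sl}_2$-module $\mathfrak n$ contains all triangular maps between the line and the planes. Since $\mathfrak n$ is a subalgebra, the line must be $V_3$. Put $X:=V_1\oplus V_2$. Then $\mathfrak nV=X$ and $XX\subset\mathfrak nV'$. By (c), $V'/\mathfrak nV'$ is a line. But it is a quotient of the $\mathfrak{sl}_2$-module $V_3\otimes X$, which is impossible.

**Case 2.2.** *Suppose that $\mathfrak s$ is solitary.* Write $V=W\oplus V_0$, where $V_0$ is the sum of the other blocks. Put $m:=\dim W$ and $l:=n-m$. Let $Y\subset V_0$ be the sum of the blocks preceding $W$, and $Y^\perp\subset V_0^*$ its annihilator. As an $\mathfrak s$-module,
$$\mathfrak h=\mathfrak s\oplus\mathfrak h_0\oplus\mathfrak h_1,\qquad \mathfrak h_0\subset\mathbb C\oplus\mathfrak{gl}(V_0),\qquad \mathfrak h_1\subset (Y^\perp\otimes W)\oplus(W^*\otimes Y),$$
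where $\mathfrak h_0$ is the centralizer of $\mathfrak s$ and $\mathfrak h_1\subset\mathfrak n$. By (b), $\dim\mathfrak h_0\le l^2$.

**Case 2.2.1.** *Suppose that $\mathfrak s=\mathfrak{sl}(W)$ with $m\ge3$.* Since $W\not\simeq W^*$, the module $\mathfrak h_1$ splits along the two summands. Lemma 2.2 gives $m=3$ and $\mathfrak h_1=0$. So $\dim\mathfrak h\le8+l^2$, which suffices for $l\ge3$. For $l=2$ the module $\Lambda^2V$ again has no $5$-dimensional quotient.

In the remaining cases $\mathfrak s=\mathfrak{sp}(W)$. Then $\mathfrak h_1\simeq W\otimes D$ for a subspace $D$ of the $l$-dimensional space $Y^\perp\oplus Y$. Put
$$Z:=D\cap Y,\qquad\Gamma:=D\cap Y^\perp.$$
Since $\mathfrak{sp}(W)$ contains a rank one map onto each line of $W$, Lemma 2.2 gives $\dim\Gamma\le1$.

**Case 2.2.2.** *Suppose that $\mathfrak s=\mathfrak{sp}(W)$ with $m\ge4$.* Then $Z=0$ by Lemma 2.2. If $\dim D\le l-1$, we have
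$$n^2-4n+6-\dim\mathfrak h\ge(m-4)\big(l+(m-3)/2\big)\ge0.$$
If $\dim D=l$, then $Y=0$ and $l\le1$. By (c), the module $V'$ (if $l=0$) or $\mathfrak nV'$ (if $l=1$) is irreducible of dimension $m$, and it lies in $WW$. This is impossible, as the summands of $\Lambda^2W$ have dimensions $1$ and $m(m-1)/2-1$.

**Case 2.2.3.** *Suppose that $m=2$.* Here $l\ge3$, and we must show that
$$\dim\mathfrak h=3+2\dim D+\dim\mathfrak h_0\le l^2+2.$$
As an $\mathfrak s$-module, $V'$ is the sum of $a\ge1$ copies of $W$ and a trivial module $V_0'$ of dimension $b=n-2a$. Counting on $V'$, where $\mathfrak n$ is also strictly block triangular, we get $\dim D\le ab$ and $\dim\mathfrak h_0\le a^2+b^2-1$. Hence $\dim\mathfrak h\le(n-a)^2+2$, which settles the case $a\ge2$.

Let $a=1$. The situation is now symmetric in $V$ and $V'$. Write $V'=W'\oplus V_0'$, and let $w\mapsto w'$ be an $\mathfrak s$-isomorphism $W\to W'$. There is a non-zero $\varphi\in V_0^*$ with
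$$wy=\varphi(y)w'\qquad(w\in W,\ y\in V_0).$$
At least one of $WW$, $W'W'$ is non-zero, for otherwise $(wV)V'\subset\mathbb Cw$. So in one of $V_0$, $V_0'$ the algebra $\mathfrak h_0$ preserves a line and a hyperplane. Hence $\dim\mathfrak h_0\le l^2-2l+3$, which suffices if $\dim D\le l-2$.

Assume that $\dim D\ge l-1$. For $0\ne z\in Z$ we have $\Lambda_z=W^*$, so $zW\ne0$ by Lemma 2.2. Thus $Z\cap\ker\varphi=0$ and $\dim Z\le1$. Since also $\dim\Gamma\le1$ and $l\ge3$, it follows that $\dim D=l-1$ and that
$$\text{either }\ \dim Y=2\ \text{ and }\ Z\ne0,\quad\text{or }\ \Gamma\ne0. \tag{2.2}$$

We claim that, after interchanging $V$ and $V'$ if necessary, $Z\ne0$. Let $0\ne\lambda\in\Gamma$ and $0\neq w\in W$. Then $\dim\Lambda_w=2$, so $WW\ne0$ by Lemma 2.2. For the derivation $\lambda\otimes w$, formula (1.2) gives $B_\lambda(yw_1)=\lambda(y)ww_1$ for $y\in V_0$, $w_1\in W$. The left side depends on $y$ only through $\varphi(y)$, so $\lambda\in\mathbb C\varphi$. Then $B_\lambda$ vanishes on $V_0V_0+WW=V_0'$. So the analogue of $Z$ in $V_0'$ is non-zero, as claimed.

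Now $\mathfrak h_0$ preserves the splitting $V_0=Z\oplus\ker\varphi$. By (2.2) it also preserves a line or a hyperplane in $\ker\varphi$. Hence $\dim\mathfrak h_0\le l^2-3l+4$, and $\dim\mathfrak h\le l^2-l+5\le l^2+2$.

This covers all cases. □

## 3. Tensors of Type II

In this section we locate the extremal tensors.

**THEOREM 3.1.** *If $\mathcal A$ is of type II and has rank $n\ge4$, then $\dim\mathfrak h\le n^2-4n+7$. If equality holds, there are $\mathfrak h$-invariant decompositions*
$$V=\mathbb Ce\oplus H,\qquad V'=\mathbb Ce'\oplus H',$$
*interchanged by conjugation, such that*
$$eH=H',\qquad e'(eh)=h,\qquad h_1h_2=\omega(h_1,h_2)e'\qquad(h,h_1,h_2\in H). \tag{3.1}$$
*Here $\omega$ is a skew form of rank $2$, and its kernel $Z$ satisfies $eZ=\bar Z$.*

**Proof:** We use induction on $n$, together with Theorem 2.1. By an ideal we mean a submodule of $\mathcal A$ over the associative algebra generated by the multiplication operators and the projections to $V$ and $V'$. The quotient by a proper self-conjugate ideal is again an $N$-algebra.

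**Case 1.** *Suppose that there is a non-zero, self-conjugate, $\mathfrak h$-invariant ideal $I$ such that $\mathcal A/I$ has rank $m\ge4$.* By (d), the derivations with values in $I$ form a proper subspace of $\mathrm{Hom}(V,I\cap V)$. Therefore
$$\dim\mathfrak h\le n(n-m)-1+(m^2-4m+7)=n^2-4n+6-(n-m)(m-4),$$
and the inequality of the theorem is strict.

**Case 2.** *Suppose that there is no such ideal.* The centre $\{x:x\mathcal A=0\}$ is then zero, because the rank $m$ of the quotient by it satisfies $m(m-1)/2\ge n$.

Choose $v\ne0$ with $(vV)V'\subset\mathbb Cv$, and put $\rho:=\dim vV$. Since the centre is zero, $\rho\geq1$ and $I_v:=\mathbb Cv\oplus vV$ is a simple module. Let $I_1\simeq I_v^{\oplus k}$ be the sum of all ideals isomorphic to $I_v$ as modules, and put $Z:=I_1\cap V$, so that $\dim Z=k$.

The connected automorphism group permutes the finitely many isotypic components of the socle of $\mathcal A$, and hence preserves each. So $I_1$ is $\mathfrak h$-invariant. Also, either $\bar I_1=I_1$ or $I_1\cap\bar I_1=0$.

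The ideal $I:=I_1+\bar I_1$ is proper. Otherwise $I_v$ would be a direct summand, hence a quotient, of $\mathcal A$, contradicting $VV=V'$. Thus $\mathcal A/I=S\oplus S'$ has rank $3$.

Let $\mathfrak h_S$ be the image of $\mathfrak h$ in $\mathfrak{gl}(S)$ and $\mathfrak k$ the kernel, which consists of the derivations with values in $I$. Since $S'\simeq\Lambda^2S$ and $S\simeq\Lambda^2S'$, each of the traces on $S$ and $S'$ is twice the other. So both vanish, and $\mathfrak h_S\subset\mathfrak{sl}(S)$.

If $I_1\cap\bar I_1=0$, then $\mathfrak k=\mathfrak k_1\oplus\bar{\mathfrak k}_1$, where $\mathfrak k_1$ consists of the derivations with values in $I_1$. These preserve $\bar I_1$ and so vanish on it. Hence $\dim\mathfrak k_1\le k(k+3)$.

**Case 2.1.** *Suppose that $\rho\ge2$.* Then $I_1\ne\bar I_1$ and $n-3=k(\rho+1)\ge3k$. Therefore
$$\dim\mathfrak h\le2k(k+3)+8\le9k^2+6k+3\le n^2-4n+6.$$

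**Case 2.2.** *Suppose that $\rho=1$.* There are non-zero forms $\varphi\in V^*$, $\varphi'\in V'^*$ and an isomorphism $z\mapsto z'$ from $Z$ onto $I_1\cap V'$ such that
$$zx=\varphi(x)z',\qquad z'x'=\varphi'(x')z\qquad(x\in V,\ x'\in V').$$
The forms vanish on $I_1$, because $zz=z'z'=0$. If $I_1\neq\bar I_1$, they also vanish on $\bar I_1$, because $I_1\bar I_1=0$. So they descend to $S$ and $S'$. The identity $(zx)x'=\varphi(x)\varphi'(x')z$ shows that $\varphi\otimes\varphi'$ is $\mathfrak h$-invariant.

We claim that $\dim\mathfrak h_S\le4$. In $S$, the algebra $\mathfrak h_S$ preserves the plane $\ker\varphi$ and the line $E:=(\ker\varphi')(\ker\varphi')$. If $\varphi(E)\ne0$, the claim is clear. Otherwise $\mathfrak h_S$ lies in a Borel subalgebra of $\mathfrak{sl}(S)$. An element with eigenvalue $a$ on $E$ has eigenvalue $-a$ on $S'/\ker\varphi'$, and therefore eigenvalue $a$ on $S/\ker\varphi$. This is one more linear condition, and the claim follows.

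Next, the derivations with values in $I_1$ form the space $\Lambda\otimes Z$. Here $\Lambda$ consists of those $\lambda\in V^*$ for which some $\lambda'\in V'^*$ satisfies
$$\lambda'(xy)=(\lambda\wedge\varphi)(x,y),\qquad \lambda(x'y')=(\lambda'\wedge\varphi')(x',y'). \tag{3.2}$$
By (d), $\varphi\notin\Lambda$. Hence $\dim\Lambda\le k+2$, whether or not $I_1=\bar I_1$.

If $I_1\ne\bar I_1$, then $n=2k+3$ and $\dim\mathfrak h\le2k(k+2)+4\le n^2-4n+6$.

If $I_1=\bar I_1$, then $n=k+3$ and
$$\dim\mathfrak h\le(n-1)(n-3)+4=n^2-4n+7.$$

Suppose that equality holds. Then $\Lambda$ is a complement to $\mathbb C\varphi$, and the space $\Lambda'$ of the corresponding forms $\lambda'$ is a complement to $\mathbb C\varphi'$. Choose $e$ and $e'$ annihilated by $\Lambda$ and $\Lambda'$, with $\varphi(e)=\varphi'(e')=1$. Put $H:=\ker\varphi$ and $H':=\ker\varphi'=\bar H$.

By (3.2) and surjectivity, $HH=\mathbb Ce'$ and $H'H'=\mathbb Ce$. So the two decompositions are invariant and conjugate to each other. Since $ZH=0$, the form $\omega$ has rank $2$ and kernel $Z$, and $eZ=I_1\cap V'=\bar Z$.

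As $\dim\mathfrak h_S=4$, we have $\mathfrak h_S\supset\mathfrak{sl}(H/Z)$. The form $h\mapsto\varphi'(eh)$ on $H/Z$ is invariant up to scale, and is therefore zero. Thus $eH\subset H'$, and likewise $e'H'\subset H$. Finally, (3.2) gives $\lambda(e'(eh))=\lambda(h)$ for all $\lambda\in\Lambda$, which proves (3.1). □

## 4. Structures with Maximal Symmetry

We first describe the examples. Let $n\ge4$. Each example is defined by an antilinear map $\sigma$ of $\mathbb C^{n+1}$ and a skew form $\Omega$ of rank $4$, and the underlying manifold is
$$M=\{[z]\in\mathbb{CP}^n:\Omega(z,\sigma z)>0\}.$$

**(i).** Here $n$ is arbitrary, $\sigma z=\bar z$, and $\Omega=i(dz_1\wedge dz_2+dz_3\wedge dz_4)$. Thus
$$M=\{\mathrm{Im}(\bar z_1z_2+\bar z_3z_4)>0\}.$$

**(ii).** Here $n$ is odd, $\sigma z=(-\bar z_2,\bar z_1,-\bar z_4,\bar z_3,\dots)$, and $\Omega=dz_1\wedge dz_2+dz_3\wedge dz_4$. Thus
$$M=\mathbb{CP}^n\setminus\mathbb{CP}^{n-4}.$$

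**(iii).** Here $n$ and $\sigma$ are as in (ii), and $\Omega=dz_1\wedge dz_2-dz_3\wedge dz_4$. Thus
$$M=\{|z_1|^2+|z_2|^2>|z_3|^2+|z_4|^2\}.$$

These manifolds retract onto $\mathbb{CP}^1$, $\mathbb{CP}^3$, $\mathbb{CP}^1$, respectively, so they are connected and simply connected.

For $\ell\in M$ we have $\mathbb C^{n+1}=\ell\oplus\sigma\ell\oplus F$, where $F$ is the $\Omega$-orthogonal complement of $\ell\oplus\sigma\ell$. Hence
$$T_\ell M=\mathrm{Hom}(\ell,\sigma\ell)\oplus\mathrm{Hom}(\ell,F).$$
We define $J$ to be $-i$ on the first summand and $i$ on the second.

This structure is preserved by all linear maps that commute with $\sigma$ and preserve $\Omega$. Their Lie algebra is a real form of the annihilator $\mathfrak a\subset\mathfrak{gl}_{n+1}(\mathbb C)$ of $\Omega$, and
$$\dim\mathfrak a=10+(n+1)(n-3)=n^2-2n+7.$$
In the three cases, its Levi factor has exactly one simple ideal of type $C_2$, namely $\mathfrak{sp}_4(\mathbb R)$, $\mathfrak{sp}(2)$, $\mathfrak{sp}(1,1)$, respectively. So the three algebras are pairwise non-isomorphic.

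To compute $N$ we use the following general formula. If $X,Y$ are complexified symmetries whose values at $p$ have type $(1,0)$, then
$$[X,Y]^{0,1}_p=X_pY_p. \tag{4.1}$$
Indeed, let $\tilde X,\tilde Y$ be their $(1,0)$-parts. The bracket $[X-\tilde X,Y-\tilde Y]$ vanishes at $p$, the fields $[X,\tilde Y]$ and $[\tilde X,Y]$ have type $(1,0)$, and $N(\tilde X,\tilde Y)=-4[\tilde X,\tilde Y]^{0,1}$.

Let $t\in\mathfrak a$ act as $1,-1,0$ on $\ell,\sigma\ell,F$. It defines a grading $\mathfrak a=\mathfrak a_{-2}\oplus\dots\oplus\mathfrak a_2$. Writing $u\circ w$ for the map $x\mapsto\Omega(u,x)w+\Omega(w,x)u$, we have
$$\mathfrak a_2=\ell\circ\ell,\qquad\mathfrak a_1=\ell\circ F,\qquad\mathfrak a_{-1}=\sigma\ell\circ F,\qquad\mathfrak a_{-2}=\sigma\ell\circ\sigma\ell.$$
The complexified isotropy algebra is $\mathfrak a_0$, so all orbits are open and $M$ is homogeneous. Moreover, $T^{1,0}_\ell M=\mathfrak a_2\oplus\mathfrak a_{-1}$. We have $[\mathfrak a_2,\mathfrak a_{-1}]=\mathfrak a_1$ and, since $\Omega|_F\ne0$, also $[\mathfrak a_{-1},\mathfrak a_{-1}]=\mathfrak a_{-2}$. By (4.1), $N$ is everywhere surjective.

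We can now state the main theorem.

**THEOREM 4.1.** *Let $(M,J)$ be a connected smooth almost complex manifold of real dimension $2n\ge8$ whose Nijenhuis tensor is surjective at a point $p$. Then*
$$d(M,J)\le n^2-2n+7.$$
*Equality holds for Examples (i)–(iii). Whenever it holds, a neighbourhood of $p$ is equivalent to an open subset of exactly one of these examples.*

*If $N$ is everywhere surjective and a connected Lie group of dimension $n^2-2n+7$ acts effectively on $(M,J)$, then $(M,J)$ is globally equivalent to that example.*

**Proof:** The inequality follows from (1.1) and Theorems 2.1 and 3.1. It shows that the algebras found above are the full symmetry algebras of all connected open subsets of the examples. So the examples are pairwise locally inequivalent.

Assume that equality holds, and put $\mathfrak g:=\mathfrak g(M,J)\otimes\mathbb C$. Then the symmetries span $T_pM$, the complexified isotropy algebra is $\mathfrak h$, and $\mathcal A$ has the form (3.1).

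Let $t$ act as $2,-1,-2,1$ on $e,H,e',H'$, respectively. By (3.1) it is a derivation, and it is central in $\mathfrak h$. So $\mathrm{ad}\,t$ defines a grading
$$\mathfrak g=\mathfrak g_{-2}\oplus\dots\oplus\mathfrak g_2,\qquad\mathfrak g_0=\mathfrak h,\qquad\bar{\mathfrak g}_j=\mathfrak g_{-j}.$$
We identify $V$ with $\mathfrak g_2\oplus\mathfrak g_{-1}$ and $V'$ with $\mathfrak g_{-2}\oplus\mathfrak g_1$. Then $[V,V]\subset V'$ and $[V',V']\subset V$, and by (4.1) these brackets are the products of $\mathcal A$. Also $[V,V']\subset\mathfrak h$ and $[e,H']=[e',H]=0$.

We show first that $\mathcal A$ determines the remaining brackets. For $x_1,x_2\in V$ and $y\in V'$ the Jacobi identity reads
$$[[x_1,y],x_2]-[[x_2,y],x_1]=(x_1x_2)y.$$
So the difference $\Delta:V\times V'\to\mathfrak h$ of two possible brackets satisfies
$$\Delta(x_1,y)x_2=\Delta(x_2,y)x_1,\qquad\Delta(x,y_1)y_2=\Delta(x,y_2)y_1.$$
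It follows that $\Delta(e,e')$ kills $H$ and $H'$, and hence is zero. It also follows that $\Delta(H,H')$ kills $e$ and $e'$. Therefore
$$\Theta(h_1,h_2,h_3):=\Delta(h_1,eh_2)h_3$$
is a totally symmetric $\mathfrak h$-invariant tensor in $S^3H^*\otimes H$.

By Theorem 3.1, every endomorphism of $H$ annihilating $\omega$ extends to an element of $\mathfrak h$ that kills $e$. Write $H=Z\oplus P$ with $\dim P=2$. Invariance under the projection to $Z$ gives
$$\Theta\in(S^3P^*\otimes P)\oplus(S^2P^*\otimes Z^*\otimes Z).$$
This space has no $\mathfrak{sl}(P)$-invariants. Thus $\Theta=0$ and $\Delta=0$.

Next we count the possible algebras $\mathcal A$. Replace $e'$ by $\bar e$, rescaling $\omega$ accordingly, and define an antilinear map $s:H\to H$ by $sh:=\overline{eh}$. By (3.1), $s^2$ is a non-zero scalar $\varepsilon$. It is real because it commutes with $s$. Rescaling $e$, we may assume that $\varepsilon=\pm1$.

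By the Jacobi identity, $[e,\bar e]$ acts as $-\varepsilon$ on $H$ and as $\varepsilon$ on $H'$, so $[e,\bar e]=\varepsilon t$. Applying $(\mathrm{ad}\,e)^2$ to $[h_1,h_2]=\omega(h_1,h_2)\bar e$ and conjugating, we obtain
$$\omega(sh_1,sh_2)=-\varepsilon\,\overline{\omega(h_1,h_2)}.$$
The triple $(H,s,\omega)$ determines $\mathcal A$ together with its conjugation.

If $\varepsilon=1$, then on the fixed space of $s$ the form $\omega$ is $i$ times a real skew form of rank $2$. So the triple is unique.

If $\varepsilon=-1$, then $H$ is quaternionic and $n$ is odd. We may take $P=\langle h,sh\rangle$. The number $\omega(h,sh)$ is real and can be normalized to $\pm1$. So there are at most two triples.

A transitive Lie algebra of vector fields is locally determined by the abstract algebra and its isotropy subalgebra, and an invariant almost complex structure is determined by its value at one point. Hence there is at most one germ with maximal symmetry for even $n$, and there are at most three for odd $n$. Examples (i)–(iii) exhaust them.

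Finally, under the global assumptions all orbits are open, so $M$ is homogeneous. Its universal cover is then equivariantly equivalent to the corresponding example. A deck transformation preserves $J$ and every symmetry. So it sends $\ell$ to a zero of the symmetry $it$ at which $t$ has eigenvalues $2,-1,\dots,-1$ on $T^{1,0}$. The zeros of $it$ in $\mathbb{CP}^n$ are $\ell$, $\sigma\ell$ and the points of $\mathbb PF$. At $\sigma\ell$ the eigenvalues have the opposite signs, and along $\mathbb PF$ one of them is zero. So the deck transformation fixes $\ell$ and is trivial. □

## 5. Proper Actions

For proper actions no assumption on the rank of $N$ is needed.

**THEOREM 5.1.** *Let a Lie group $G$ act effectively and properly by automorphisms on a connected non-integrable almost complex manifold of real dimension $2n$. Then*
$$\dim G\le\begin{cases}n^2-2n+5,& n=2\ \text{ or }\ n\ge6,\\ n^2-4n+17,& n=3,4,5.\end{cases}$$
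*The bound is attained for every $n\geq2$.*

**Proof:** Choose $p$ with $N_p\ne0$. The identity component $K$ of the isotropy group embeds in $U_n$. It fixes $N_p$, which the Hermitian metric identifies with an element of $\Lambda^2\mathbb C^n\otimes\mathbb C^n$. So every scalar in $K$ is a cube root of unity. This gives $\dim K\le8$ for $n=3$. For $n=2$ the group $U_2$ is transitive on the spheres in $\Lambda^2\mathbb C^2\otimes\mathbb C^2$, so $\dim K\le1$.

Let $n\ge4$, and let $c=n^2-1-\dim K$ be the codimension of $U_1\cdot K$ in $U_n$. If the bound fails, then
$$c<\min(4n-6,\ 6n-18).$$
If $K$ is irreducible, Lemma 2.3 shows that it is $SU_n$ or the compact symplectic group. Both contain forbidden scalars.

Otherwise, the inequality leaves exactly two irreducible summands, of dimensions $m$ and $n-m$ with $m\in\{n-1,n-2\}$, and it forces $m\ge4$. The projection of $U_1\cdot K$ to $U_m$ has codimension at most $c-2m(n-m)$, which is less than $m(m-1)/2-1$. By Lemma 2.3, $K$ contains $SU_m$, acting trivially on the other summand. The centre of $SU_m$ forces $N_p\in\Lambda^2\mathbb C^{n-m}\otimes\mathbb C^{n-m}$. Hence $m=n-2$ and $\dim K\le(n-2)^2+1$, a contradiction.

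For sharpness, apply the construction of Example (i) with $n=2$ and $\Omega=i\,dz_1\wedge dz_2$. This gives the well-known $3$-symmetric space $M_0=(SL_2(\mathbb R)\ltimes\mathbb R^2)/SO_2$ (see [Ko]). It is non-integrable by (4.1). The products $M_0\times\mathbb{CP}^{n-2}$ and $S^6\times\mathbb{CP}^{n-3}$ carry proper actions of dimensions $n^2-2n+5$ and $n^2-4n+17$. □

In particular, for $n\ge5$ the classification in [IK] remains complete when complex manifolds are replaced by almost complex ones.
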